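\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[letterpaper,margin=1.2in]{geometry}
\usepackage[colorlinks=true]{hyperref}

\numberwithin{equation}{section}
\theoremstyle{definition}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{setting}[theorem]{Setting}
\newtheorem{remark}[theorem]{Remark}
\newtheorem*{maintheorem*}{Main Theorem}

\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\fp}{\mathfrak{p}}
\newcommand{\fq}{\mathfrak{q}}
\newcommand{\bd}{\mathbf{d}}
\newcommand{\ehk}{e_{\mathrm{HK}}}
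\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Proj}{Proj}
\DeclareMathOperator{\coker}{coker}
\DeclareMathOperator{\gr}{gr}
\DeclareMathOperator{\rank}{rank}

\title[Hilbert--Kunz multiplicity of transverse sections]{Hilbert--Kunz multiplicity of transverse sections and Bertini theorems over arbitrary fields}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $X\subseteq\PP^n_k$ be any subscheme over any field $k$ of characteristic $p>0$. Given $\lambda$ and $\epsilon>0$, we construct a finite stratification of $X$ such that every transverse hypersurface changes the Hilbert--Kunz multiplicity at each point by less than $\epsilon$, and does not change its position relative to $\lambda$. This extends the Bertini theorem of Datta and Simpson to all subschemes and all fields, with a positive density of hypersurfaces when $k$ is finite. We then determine when the error can be removed. For a perfect field $k$, every $X$ has a hypersurface section preserving the Hilbert--Kunz multiplicity at all of its points if and only if $k$ has infinite transcendence degree over $\F_p$.
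\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

For a $d$-dimensional Noetherian local ring $(R,\fm)$ of characteristic $p>0$, the \emph{Hilbert--Kunz multiplicity} is
\[
\ehk(R)=\lim_{q\to\infty}\frac{\ell(R/\fm^{[q]})}{q^{d}},
\]
where $q$ runs through the powers of $p$. The limit exists by \cite{Mon83}. It equals $1$ when $R$ is regular, and larger values indicate worse singularities. For a point $x$ of a scheme $X$ we put $\ehk(X,x)=\ehk(\cO_{X,x})$.

This paper concerns the effect of a hypersurface section on this invariant. Datta and Simpson \cite{DS} proved that if $X\subseteq\PP^n_k$ is equidimensional and $k$ is algebraically closed, then a bound $\ehk<\lambda$ passes from $X$ to a general hyperplane section. The normal case is due to Carvajal-Rojas, Schwede and Tucker \cite{CRST}. Much more is known for the Hilbert--Samuel multiplicity. It is preserved \emph{exactly, at every point}, by a general hyperplane in characteristic zero \cite[Proposition 4.5]{dFEM}. Ajit and Bertucci \cite{AB} recently proved the same over infinite perfect fields, and over finite fields for a set of hypersurfaces of positive density in the sense of Poonen \cite{Poo}. Our main theorem determines how much of this holds for $\ehk$.

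\begin{maintheorem*}[Theorems \ref{thm:bertini}, \ref{thm:exact} and \ref{thm:counter}]
Let $k$ be a field of characteristic $p>0$.
\begin{enumerate}
\item Let $X\subseteq\PP^n_k$ be a locally closed subscheme, and fix $\lambda\in\R$ and $\epsilon>0$. Consider hypersurfaces $H$ such that for every $x\in X\cap H$,
\[
\ehk(X,x)\leq\ehk(X\cap H,x)<\ehk(X,x)+\epsilon,
\]
and $\ehk(X\cap H,x)$ is less than, equal to or greater than $\lambda$ according as $\ehk(X,x)$ is. If $k$ is finite, these hypersurfaces contain a set of positive density. If $k$ is infinite, they include a general hyperplane.
\item If $k$ is uncountable, or perfect of infinite transcendence degree over $\F_p$, then for every $X\subseteq\PP^n_k$ a Zariski dense set of hyperplanes $H$ satisfies
\[
\ehk(X\cap H,x)=\ehk(X,x)\quad\text{for all }x\in X\cap H.
\]
\item If $k$ has finite transcendence degree over $\F_p$, there is a geometrically integral projective variety $X$ over $k$ such that, in any projective embedding, \emph{every} hypersurface $H\not\supseteq X$ satisfies
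\[
\ehk(X\cap H,x)>\ehk(X,x)\quad\text{for some }x\in X\cap H.
\]
\end{enumerate}
\end{maintheorem*}

Part (1) contains the main theorem of \cite{DS}, with no hypothesis on $X$ or $k$. To our knowledge it is the first Bertini theorem for $\ehk$ over finite fields. It also covers the bound $\ehk\leq\lambda$, which is treated in \cite[\S4]{DS} for very general hyperplanes over uncountable fields. Part (3) shows that $\epsilon$ cannot be dropped over any finite field, so the literal analogue of the theorem of \cite{AB} is false. It also shows that $\epsilon$ cannot be dropped for general hyperplanes over any algebraically closed field (Corollary \ref{cor:general}).

Part (2) is a variant of the generic hyperplane argument of \cite{CGM}. We include it because, together with (3), it settles the existence of exact sections over all perfect fields. That question remains undecided here only for countable imperfect fields of infinite transcendence degree.

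The closest precedent for (3) is Smirnov's theorem that $\ehk$ takes infinitely many values along a line in the Brenner--Monsky hypersurface over $\overline{\F}_2$ \cite{Smi19}. That result compares points of a single scheme in characteristic $2$. We need every hypersurface section to raise the multiplicity, in every characteristic and over fields such as $\overline{\F_p(t_1,\dots,t_r)}$. For a different failure of Bertini's theorem in characteristic $p$, concerning $F$-rationality, see \cite{PS}.

\subsection{Structure of the proof of the Main Theorem}
The proofs in \cite{CRST,DS} use the axioms of \cite{CGM} to spread a bound out from the generic hyperplane. Over a finite field the resulting open set may have no rational points. We instead stratify $X$ and ask for transversality, as is done for the Hilbert--Samuel multiplicity in \cite{AB}. Since $\ehk$ need not be constant on the strata of any finite stratification, we need an estimate that holds for all transverse equations at once, whatever their degree. This is Theorem \ref{thm:uniform}, and part (1) follows from it in Section \ref{sec:bertini}.

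For part (3) we construct a variety containing a line $\Spec k[s]$ all of whose closed points are bad. There are three steps.
\begin{enumerate}
\item Encode a counter machine that lists $\F_p[s,t_1,\dots,t_r]$ in a sequence of modules $M_J$. Every closed point of the line supports torsion in some $M_J$ (Lemma \ref{lem:machine}).
\item Find the torsion of all the $M_J$ in the Frobenius pullbacks of a single module (Proposition \ref{prop:module}).
\item Turn this module into a ring in which the torsion raises the multiplicity of every hypersurface section (Proposition \ref{prop:ring}).
\end{enumerate}

\section{Preliminaries}

\subsection{Notation and prime characteristic preliminaries}
Throughout, $k$ is a field of characteristic $p>0$, the letters $q,q_0,Q,J$ denote powers of $p$, and $\ell$ denotes length. If $M=\coker\Psi$ for a matrix $\Psi$, then its Frobenius pullback is $F_q^*M=\coker\Psi^{[q]}$, where $\Psi^{[q]}$ is the matrix of $q$-th powers of the entries. We use the following known results.

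\begin{theorem}\label{thm:known}
Let $S$ be a domain of finite type over $k$.
\begin{enumerate}
\item \cite[Corollary 24]{Smi16} The function $\ehk$ is upper semi-continuous on $\Spec S$. In particular, it does not increase under localization.
\item \cite[Theorem 8.17]{HH90}, \cite[Theorem 6.1]{HH94} There is $0\neq c\in S$ with the following property. If $(R,\fm)$ is a localization of $S$ at a prime, and $I\subseteq I'$ are $\fm$-primary ideals with $\ell(I'^{[q]}/I^{[q]})=o(q^{\dim R})$, then $cI'\subseteq I$. (The ideal $I'$ lies in the tight closure of $I$, and $c$ is a completely stable test element.)
\item \cite[(6.11) and Lemma 6.13]{HH94} There is a purely inseparable extension $k'/k$ such that $S\otimes_kk'$ is an $F$-finite domain.
\end{enumerate}
\end{theorem}

\subsection{Hilbert--Kunz multiplicity of a section}
Let $(R,\fm)$ be a $d$-dimensional local ring essentially of finite type over $k$, and let $M$ be a finitely generated $R$-module. The associativity formula (see \cite{Hun}) states that
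\begin{equation}\label{eq:assoc}
\lim_{q\to\infty}\frac{\ell(M/\fm^{[q]}M)}{q^d}=\sum_{\dim R/P=d}\ell(M_P)\,\ehk(R/P).
\end{equation}

\begin{lemma}\label{lem:section}
Suppose $h\in\fm$ is a nonzerodivisor on $R$ and on $M$. Then $\ehk(R)\leq\ehk(R/h)$, and
\[
\lim_{q\to\infty}\frac{\ell(M/(h,\fm^{[q]})M)}{q^{d-1}}=\sum_{\dim R/P=d}\ell(M_P)\,\ehk(R/(P,h)).
\]
\end{lemma}

\begin{proof}
Filtering by powers of $h$ gives $\ell(R/\fm^{[q]})\leq q\,\ell(R/(h,\fm^{[q]}))$, which proves the inequality. Let $\fq\ni h$ be a prime with $\dim R/\fq=d-1$. Then $R_\fq$ has dimension one, and its minimal primes are the $P\subset\fq$ with $\dim R/P=d$. By \cite[Lemma A.2.7]{Ful},
\[
\ell(M_\fq/hM_\fq)=\sum_P\ell(M_P)\,\ell(R_\fq/(P,h)).
\]
Multiply by $\ehk(R/\fq)$, sum over $\fq$, and apply \eqref{eq:assoc} over $R/h$.
\end{proof}

\subsection{Transversality}
\begin{definition}
Let $Z$ be a regular locally closed subscheme of $X$ and let $x\in Z$. An element $h\in\fm_{X,x}$ is \emph{transverse to $Z$} if its image in $\cO_{Z,x}$ does not lie in $\fm_{Z,x}^2$. A hypersurface $H$ is \emph{transverse to $Z$} if its local equation is transverse to $Z$ at each point of $Z\cap H$.
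\end{definition}

Equivalently, $Z\cap H$ is a regular, possibly empty, effective Cartier divisor on $Z$. We recall the classical dimension count in a form that is valid over imperfect fields.

\begin{lemma}\label{lem:classical}
Let $Z\subseteq\PP^n_{k_0}$ be an integral subscheme over a field $k_0$. There is a nonzero form $\Phi_Z$ on $(\PP^n_{k_0})^*$ with the following property. If $k/k_0$ is an extension such that $Z_k$ is regular, then every hyperplane $H$ over $k$ with $\Phi_Z(H)\neq0$ is transverse to $Z_k$.
\end{lemma}

\begin{proof}
Consider the constructible set of pairs $(z,H)\in Z\times(\PP^n)^*$ such that a local equation $h$ of $H$ and its differential $dh\in\Omega_{Z/k_0}$ both vanish in the fiber at $z$. Over a geometric point $z$, this is a linear subspace of codimension $1+\dim(\Omega_{Z/k_0}\otimes\kappa(z))\geq1+\dim Z$. The set therefore has dimension at most $n-1$, and we choose $\Phi_Z$ vanishing on its projection. It remains to note that $h\in\fm_{Z_k,z}^2$ forces $h$ and $dh$ to vanish at $z$.
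\end{proof}

When $k$ is finite, the \emph{density} of a set of hypersurfaces is the limit, as $d\to\infty$, of the proportion of forms of degree $d$ whose zero scheme belongs to the set. Below, $\zeta_Z$ is the zeta function of $Z$.

\begin{theorem}[{\cite[Theorem 1.3]{Poo}; see also \cite[\S6]{AB}}]\label{thm:poonen}
Let $k$ be finite, and let $Z_1,\dots,Z_N\subseteq\PP^n_k$ be pairwise disjoint smooth integral subschemes. The hypersurfaces transverse to all the $Z_i$ have density $\prod_i\zeta_{Z_i}(\dim Z_i+1)^{-1}>0$.
\end{theorem}

\section{A uniform bound on Hilbert--Kunz multiplicity of transverse sections}

The aim of this section is the following result. Its point is that $Z$ does not depend on $h$.

\begin{theorem}\label{thm:uniform}
Let $X$ be a scheme of finite type over $k$, let $z\in X$, and let $\epsilon>0$. The integral scheme $\overline{\{z\}}$ has a regular dense open subscheme $Z$ with the following property. For each $x\in Z$, every $h\in\fm_{X,x}$ transverse to $Z$ is a nonzerodivisor, and
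\[
\ehk(X,z)\leq\ehk(X,x)\leq\ehk(\cO_{X,x}/h)<\ehk(X,z)+\epsilon.
\]
Moreover, if the first inequality is an equality, then so is the second.
\end{theorem}

\subsection{Torsion modulo Frobenius powers}
The construction in the next proof is a familiar one from tight closure theory; compare \cite[\S6]{HH90}.

\begin{lemma}\label{lem:c}
Let $S$ be a domain of finite type over $k$. There is $0\neq c\in S$ with the following property. If $R$ is a localization of $S$, $\fa\subseteq R$ is an ideal, and $h$ is a nonzerodivisor on $R/\fa$, then $c^Q$ kills the $h$-power torsion of $R/\fa^{[Q]}$ for every $Q$.
\end{lemma}

\begin{proof}
The extension $S\to S\otimes_kk'$ of Theorem \ref{thm:known}(3) is faithfully flat, and every element of its target has a power in $S$. We may therefore assume that $S$ is $F$-finite.

Choose a free submodule $G_p\subseteq S^{1/p}$ and $0\neq c_1\in S$ with $c_1S^{1/p}\subseteq G_p$, and put $c=c_1^2$. We claim that for each $Q\geq p$ there is a free $S$-module $G_Q$ with $cS^{1/Q}\subseteq G_Q\subseteq S^{1/Q}$. Indeed, given $G_Q=\bigoplus_i Sb_i$, put $G_{pQ}=\bigoplus_i G_pb_i^{1/p}$. Then
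\[
G_{pQ}\supseteq c_1G_Q^{1/p}\supseteq c_1^{1+2/p}S^{1/pQ}\supseteq cS^{1/pQ}.
\]
Now let $G=G_Q\otimes_SR$, and suppose $h^Nu\in\fa^{[Q]}$. Then $h^Nu^{1/Q}\in\fa R^{1/Q}$, so $h^N(cu^{1/Q})\in\fa G$. Since $h$ is a nonzerodivisor on $G/\fa G$, we get $cu^{1/Q}\in\fa G\subseteq\fa R^{1/Q}$. That is, $c^Qu\in\fa^{[Q]}$.
\end{proof}

\begin{setting}\label{set:curve}
Let $S$ be a domain of finite type over $k$. Let $0\neq c\in S$ satisfy both Lemma \ref{lem:c} and Theorem \ref{thm:known}(2); the product of the two elements provided there will do. Let $(R,\fm)$ be a $d$-dimensional localization of $S$ at a prime. Let $P\neq\fm$ be a prime of $R$ with $\fm=P+(h)$, and suppose that
\begin{equation}\label{eq:C}
\ell\big(R/(P^{[q]},h,c)\big)\leq Cq^{d-2}\quad\text{for all }q.
\end{equation}
\end{setting}

Part (2) of the next result belongs to Smirnov's theory of equimultiplicity \cite{Smi19}, and its use of tight closure is taken from there.

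\begin{proposition}\label{prop:curve}
In Setting \ref{set:curve}, the following hold.
\begin{enumerate}
\item If $h$ is a nonzerodivisor on $R/P^{[q_0]}$, then $\ehk(R/h)\leq\ehk(R_P)+C/q_0$.
\item If $\ehk(R)=\ehk(R_P)$, then $\ehk(R/h)=\ehk(R)$.
\end{enumerate}
\end{proposition}

\begin{proof}
Put $M_q=R/P^{[q]}$, let $T_q\subseteq M_q$ be its $h$-power torsion, and put $r_q=\ell((M_q)_P)$. The ring $R/P$ is a discrete valuation ring with uniformizer $h$. Hence $\dim R_P=d-1$ and $r_q/q^{d-1}\to\ehk(R_P)$. The module $M_q/T_q$ is Cohen--Macaulay of dimension one, with multiplicity $r_q$ with respect to $h$. Thus $T_q/h^aT_q$ injects into $M_q/h^aM_q$ for every $a\geq1$, and
\begin{equation}\label{eq:length}
\ell(M_q/h^aM_q)=ar_q+\ell(T_q/h^aT_q).
\end{equation}

Suppose that $c^b$ kills $T_q/hT_q$. The kernel and cokernel of $c^b$ on $M_q/hM_q$ have the same length, so \eqref{eq:C} gives
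\[
\ell(T_q/hT_q)\leq\ell\big(M_q/(h,c^b)M_q\big)\leq bCq^{d-2}.
\]
Since $M_q/hM_q=R/(h,\fm^{[q]})$, it follows from \eqref{eq:length} that
\begin{equation}\label{eq:key}
0\leq\frac{\ell(R/(h,\fm^{[q]}))}{q^{d-1}}-\frac{r_q}{q^{d-1}}\leq\frac{bC}{q}.
\end{equation}

(1) Apply Lemma \ref{lem:c} with $\fa=P^{[q_0]}$. It allows $b=q/q_0$ in \eqref{eq:key}, and we let $q\to\infty$.

(2) We have $M_q/h^qM_q=R/\fm^{[q]}$. By \eqref{eq:length}, the hypothesis says that $\ell(T_q/h^qT_q)=o(q^d)$. Fix $q$, let $u\in R$ represent an element of $T_q$, and put $I'=\fm^{[q]}+(u)$. This ideal is proper because $u\in P$. For each $Q$, the element $u^Q$ represents an element of $T_{qQ}$. Therefore
\[
\ell\big(I'^{[Q]}/\fm^{[qQ]}\big)\leq\ell(T_{qQ}/h^{qQ}T_{qQ})=o(Q^d).
\]
Theorem \ref{thm:known}(2) gives $cu\in\fm^{[q]}\subseteq P^{[q]}+(h)$. So $b=1$ is allowed in \eqref{eq:key}, and $\ehk(R/h)=\ehk(R_P)$.
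\end{proof}

\subsection{Uniformity along a subvariety}

\begin{proof}[Proof of Theorem \ref{thm:uniform}]
First assume that $X$ is integral. We may take $X=\Spec S$. Let $\fp$ be the prime corresponding to $z$, let $b$ be its height, and suppose it is generated by $\nu\geq1$ elements. Take $c$ as in Setting \ref{set:curve}. The ring $S_\fp/c$ is zero or has dimension $b-1$, so there is a constant $C$ with
\[
\ell\big(S_\fp/(c,\fp^{\nu q})\big)\leq Cq^{b-1}\quad\text{for all }q.
\]
Fix $q_0>2C/\epsilon$. After inverting an element outside $\fp$, we may assume that
\begin{enumerate}
\item[(i)] $S/\fp$ is regular and $S/\fp^{[q_0]}$ is Cohen--Macaulay, since these loci are open;
\item[(ii)] $\gr_\fp(S/c)$ is flat over $S/\fp$, by generic flatness;
\item[(iii)] $\ehk(X,x)<\ehk(X,z)+\epsilon/2$ for all $x$, by Theorem \ref{thm:known}(1).
\end{enumerate}
Put $Z=\Spec S/\fp$.

Let $x\in Z$ and $R=\cO_{X,x}$, and let $h$ be transverse to $Z$. Extend $h$ to elements $h,y_2,\dots,y_r$ of $R$ giving a regular system of parameters of $R/\fp R$. Then $d=\dim R=b+r$, and $P=(\fp,y_2,\dots,y_r)$ is a prime with $\fm=P+(h)$. Filtering by powers of the $y_i$ and then by powers of $\fp$, and using $\fp^{\nu q}\subseteq\fp^{[q]}$ and (ii), we find
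\begin{align*}
\ell\big(R/(P^{[q]},h,c)\big)&\leq q^{r-1}\ell\big(R/(\fp^{\nu q},c,h,y_2,\dots,y_r)\big)\\
&\leq q^{r-1}\sum_{j<\nu q}\rank_{S/\fp}\gr^j_\fp(S/c)
=q^{r-1}\ell\big(S_\fp/(c,\fp^{\nu q})\big)\leq Cq^{d-2}.
\end{align*}
So we are in Setting \ref{set:curve}. By (i), the parameters $y_2^{q_0},\dots,y_r^{q_0},h$ form a regular sequence on $R/\fp^{[q_0]}R$. Hence $h$ is a nonzerodivisor on $R/P^{[q_0]}$. Theorem \ref{thm:known}(1), Lemma \ref{lem:section} and Proposition \ref{prop:curve}(1) now give
\[
\ehk(S_\fp)\leq\ehk(R_P)\leq\ehk(R)\leq\ehk(R/h)<\ehk(R_P)+\epsilon/2.
\]
Together with (iii), this proves the inequalities. If $\ehk(S_\fp)=\ehk(R)$, then $\ehk(R_P)=\ehk(R)$, and Proposition \ref{prop:curve}(2) gives the last assertion.

Now let $X$ be arbitrary. Remove the closures of those associated points that do not specialize to $z$. For $x\in\overline{\{z\}}$, every associated prime of $\cO_{X,x}$ then lies in the prime of $z$. A transverse $h$ lies outside that prime, so it is a nonzerodivisor.

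Each irreducible component $X_i$ of $X$, with its reduced structure, now contains $z$ and satisfies
\[
\dim\cO_{X_i,x}=\dim\cO_{X_i,z}+\dim\cO_{\overline{\{z\}},x}.
\]
The components of largest local dimension are therefore the same at $x$ as at $z$. Call them $X_1,\dots,X_t$, and let $m_i$ be the multiplicity of $X$ along $X_i$. By \eqref{eq:assoc} and Lemma \ref{lem:section}, each of $\ehk(X,z)$, $\ehk(X,x)$ and $\ehk(\cO_{X,x}/h)$ is the sum, with weights $m_i$, of the corresponding quantities for $X_1,\dots,X_t$. Apply the integral case to these components with $\epsilon/\sum m_i$, and intersect the resulting open sets. The inequalities follow by summation. If the first is an equality for $X$, it is an equality for each of $X_1,\dots,X_t$, so the last assertion follows too.
\end{proof}

\section{Bertini theorems over arbitrary fields}\label{sec:bertini}

Part (1) of the Main Theorem is the case $\Lambda=\{\lambda\}\cup\epsilon\N$ of the following statement.

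\begin{theorem}\label{thm:bertini}
Let $X\subseteq\PP^n_k$ be a locally closed subscheme, and let $\Lambda\subset\R$ be a well-ordered subset. There is a partition of $X$ into regular integral locally closed subschemes $Z_1,\dots,Z_N$ with the following properties.
\begin{enumerate}
\item Let $H$ be a hypersurface of any degree transverse to all the $Z_i$, and let $x\in X\cap H$. Then $\ehk(X,x)\leq\ehk(X\cap H,x)$. If the inequality is strict, the closed interval between these two numbers is disjoint from $\Lambda$.
\item If $k$ is finite, such hypersurfaces have density $\prod_i\zeta_{Z_i}(\dim Z_i+1)^{-1}>0$.
\item If $k$ is infinite, a general hyperplane is such a hypersurface.
\end{enumerate}
\end{theorem}

\begin{proof}
We partition each closed subset $W\subseteq X$ by Noetherian induction. Let $z$ be the generic point of a component of $W$. Since $\Lambda$ is well-ordered, there is $\epsilon>0$ such that the open interval $(\ehk(X,z),\ehk(X,z)+\epsilon)$ is disjoint from $\Lambda$. Take $Z$ as in Theorem \ref{thm:uniform} for $X$, $z$ and $\epsilon$. Shrink it so that it is open in $W$, and continue with $W\setminus Z$.

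Let $x\in Z\cap H$, where $H$ is transverse to $Z$. By Theorem \ref{thm:uniform}, either $\ehk(X,x)$ and $\ehk(X\cap H,x)$ both equal $\ehk(X,z)$, or both lie in the open interval above, in the asserted order. This proves (1). Parts (2) and (3) follow from Theorem \ref{thm:poonen} and Lemma \ref{lem:classical}.
\end{proof}

\begin{remark}
The strata do not depend on the embedding, and (1) applies to any locally principal subscheme transverse to them. For example, let $k$ be algebraically closed, and let $\psi\colon X\to\PP^n_k$ be of finite type with separably generated residue field extensions. Applying \cite[Theorem 1]{CGM} to the property of regularity on each stratum shows that $\psi^{-1}(H)$ is transverse for general $H$. So the more general linear systems of \cite[\S4]{DS} are covered as well.
\end{remark}

\subsection{Exact Bertini theorems over large fields}

\begin{theorem}\label{thm:exact}
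Suppose that $k$ is uncountable, or perfect of infinite transcendence degree over $\F_p$. For every locally closed $X\subseteq\PP^n_k$, there is a Zariski dense set of hyperplanes $H$ such that $\ehk(X\cap H,x)=\ehk(X,x)$ for all $x\in X\cap H$.
\end{theorem}

\begin{proof}
For each $q$, Noetherian induction gives a finite partition of $X$ into regular integral strata $Z$ such that $\cO_{X,x}/\fp^{[q]}$ is Cohen--Macaulay for all $x\in Z$. Here $\fp$ is the ideal of $Z$ at $x$. Suppose $H$ is transverse to the strata for every $q$. Then $H$ contains no generic point of $X$, so it lowers all local dimensions by one.

Given $x\in X\cap H$ and $q$, put $R=\cO_{X,x}$. Extend a local equation $h$ of $H$ to regular parameters $h,y_2,\dots,y_r$ of the stratum through $x$. Then $h$ is a nonzerodivisor modulo $(\fp^{[q]},y_2^q,\dots,y_r^q)$, whence
\[
\ell(R/\fm^{[q]})=q\,\ell\big(R/(h,\fm^{[q]})\big).
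\]
As this holds for all $q$, we get $\ehk(R)=\ehk(R/h)$.

It remains to find such $H$. If $k$ is uncountable, the countably many forms $\Phi_Z$ of Lemma \ref{lem:classical} have coefficients in a countable subfield $k_0$. In the other case, descend $X$ to a perfect subfield $k_0$ of finite transcendence degree, and choose the strata and the forms over $k_0$. The strata are then smooth, and both smoothness and the Cohen--Macaulay property survive extension to $k$. In either case $k/k_0$ has infinite transcendence degree. The hyperplanes whose coefficients are algebraically independent over $k_0$ are therefore Zariski dense, and no $\Phi_Z$ vanishes at any of them.
\end{proof}

\section{Failure of exact Bertini theorems in finite transcendence degree}

\begin{theorem}\label{thm:counter}
Let $k$ have finite transcendence degree over $\F_p$. There is a geometrically integral projective variety $X$ over $k$, containing a complete curve $\mathcal C$, such that
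\[
\ehk(\cO_{X,x}/h)>\ehk(\cO_{X,x})
\]
for every closed point $x\in\mathcal C$ and every $0\neq h\in\fm_{X,x}$.
\end{theorem}

Every hypersurface meets $\mathcal C$, so this implies part (3) of the Main Theorem.

\begin{setting}
The field $k$ is algebraic over $\F_p(t_1,\dots,t_r)$, where $r\geq0$ and the $t_i$ are algebraically independent. We put $A=k[s]$, and $\sigma$ denotes an irreducible element of $A$. For a finitely generated $A$-module $M$ and $q\geq p$, define
\[
\Delta_q(M)=p\,\ell(M/\sigma^{q/p}M)-\ell(M/\sigma^qM).
\]
\end{setting}

The function $\Delta_q$ depends on $\sigma$. It is nonnegative and additive on direct sums, and
\begin{equation}\label{eq:cyclic}
\Delta_q(A/\sigma^a)=(p-1)a\quad\text{for }a\leq q/p.
\end{equation}
If $\Psi$ is a map of finite free $A$-modules, then additivity of length gives
\begin{equation}\label{eq:kernel}
\Delta_q(\coker\Psi)=p\,\ell\big(\ker(\Psi\otimes A/\sigma^{q/p})\big)-\ell\big(\ker(\Psi\otimes A/\sigma^q)\big).
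\end{equation}

\subsection{Modules with torsion at every point}
The next lemma encodes bounded counters by pairs of variables, a device borrowed from Mayr and Meyer \cite{MM}. Machines were used in a similar spirit to produce $L^2$-Betti numbers in \cite{Gra}.

\begin{lemma}\label{lem:machine}
There are a polynomial ring $B=A[\xi_1,\eta_1,\dots,\xi_\kappa,\eta_\kappa]$ with its standard grading over $A$, finitely many generators $e_\nu$ of degree $0$, and finitely many relations of the types
\begin{enumerate}
\item[(I)] $fe_\nu-ge_{\nu'}$, where $(f,g)$ is one of $(\xi_i,\eta_i)$, $(\eta_i,\xi_i)$, $(1,s)$, $(1,t_i)$;
\item[(II)] $\sum_\nu b_\nu^Je_\nu$, where the $b_\nu\in\F_p[\eta_1,\dots,\eta_\kappa]$ are forms of a common degree,
\end{enumerate}
with the following property. Let $M_J$ be the $B$-module they define; only the exponent in (II) depends on $J$. For every $\sigma$ there is a $J$ such that the $A$-module $(M_J)_{\kappa J}$ has a direct summand $A/\sigma^a$ with $1\leq a\leq J/p$.
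\end{lemma}

\begin{proof}
Consider programs with finitely many counters, taking values in $\N$, and finitely many states $\nu$. Each state carries one of the instructions below, to which we attach the indicated relations.
\begin{center}
\begin{tabular}{ll}
increase counter $i$, go to $\nu'$ & $\eta_ie_\nu-\xi_ie_{\nu'}$\\
if counter $i$ is positive, decrease it and go to $\nu'$; & $\xi_ie_\nu-\eta_ie_{\nu'}$ and\\
\quad otherwise go to $\nu''$ & $\eta_i^J(e_\nu-e_{\nu''})$\\
emit $\theta\in\{s,t_1,\dots,t_r\}$, go to $\nu'$ & $e_\nu-\theta e_{\nu'}$\\
branch to $\nu'$ and to $\nu''$ & $e_\nu-e_{\nu'}-e_{\nu''}$\\
reject & $e_\nu$
\end{tabular}
\end{center}
The \emph{weight} of a computation path is the product of the elements it emits.

Fix a computable enumeration $G_0,G_1,\dots$ of $\F_p[s,t_1,\dots,t_r]$, with each $G_\mu$ written as a sum of monic monomials, repetitions allowed. The first two instructions suffice to compute every recursive function \cite[Chapter 11]{Min}. Hence there is a program that, started in a state $\mathrm{start}$ with counters $(\mu,0,\dots,0)$, runs through the monomials of $G_\mu$ and branches at each one. One branch emits the factors of that monomial, restores the counters to $(\mu,0,\dots,0)$, and enters a state $\mathrm{acc}$. The other branch goes on to the next monomial. When no monomials are left, the program rejects. The weights of the accepting paths add up to $G_\mu$.

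Add a last counter, the clock, and insert an increase of the clock after every instruction. Give $\mathrm{acc}$ the instruction to increase the clock and remain in $\mathrm{acc}$. Let $\kappa$ be the number of counters. We take the relations attached to this program, together with the \emph{start relation} $(\eta_2\cdots\eta_\kappa)^Je_{\mathrm{start}}$.

All relations are homogeneous in each pair $(\xi_i,\eta_i)$. So the part $M'$ of $M_J$ of degree $J$ in every pair is an $A$-direct summand of $(M_J)_{\kappa J}$. It is generated by the \emph{configurations}
\[
[\nu;n_1,\dots,n_\kappa]=\prod_i\xi_i^{n_i}\eta_i^{J-n_i}\,e_\nu,\qquad 0\leq n_i\leq J.
\]
Call a configuration \emph{blocked} if its instruction increases a counter whose value is $J$. The monomial above is divisible by $\eta_i$, $\xi_i$ or $\eta_i^J$ exactly when $n_i<J$, $n_i>0$ or $n_i=0$, respectively. Thus the instructions impose exactly one relation for each unblocked configuration, equating it to the weighted sum of its successors. They impose no other relations. Because of the clock, the finite successor graph has no cycles. The quotient by these relations is therefore $A$-free on the blocked configurations. To obtain $M'$, we must also set $[\mathrm{start};\mu',0,\dots,0]=0$ for $0\leq\mu'\leq J$.

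A root of $\sigma$ is algebraic over $\F_p(t_1,\dots,t_r)$, so $\sigma$ divides some $G_\mu\neq0$, say with multiplicity $a$. Choose $J\geq pa$ larger than all counter values, including the clock, that occur on input $\mu$ up to acceptance or rejection. Put $v=[\mathrm{acc};\mu,0,\dots,0,J]$, a blocked configuration. In the free module above,
\[
[\mathrm{start};\mu,0,\dots,0]=G_\mu v.
\]
No path from an input $\mu'\neq\mu$ reaches $v$, so the other start relations do not involve $v$. Hence $A/G_\mu$ is a direct summand of $M'$, and so is $A/\sigma^a$.
\end{proof}

\subsection{From a sequence of modules to a single module}
Write $q=JQ$. The relations of $F_Q^*M_J$ involve the $q$-th powers $b_\nu^q$ and the smaller powers $f^Q,g^Q$. We recover the smaller powers from divisibility conditions, using the identity $x^Q+y^Q=(x+y)^Q$. This syzygy is basic in the theory of syzygy gaps \cite{Han,Tei}.

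Let $B'$ be a quotient of $B$ by a positive power of $\sigma$, and let $B'[x,y]_m$ denote the forms of degree $m$ in $x,y$.

\begin{lemma}\label{lem:gadget}
Let $0\leq m\leq Q/4$ and $3Q/4<a,a_1,a_2,a_3\leq Q$ be integers.
\begin{enumerate}
\item Let $U,V\in B'[x,y]_{Q+m}$. Then $x^{a_1}\mid U$, $y^{a_2}\mid V$ and $(x+y)^{a_3}\mid U+V$ if and only if $(U,V)=(x^Qz,y^Qz)$ for some $z\in B'[x,y]_m$.
\item Let $(f,g)$ be as in (I), and let $z,z'\in B'[x,y]_m$. Then $(fx+gy)^a\mid x^Qz+y^Qz'$ if and only if $(z,z')=(f^Qz'',g^Qz'')$ for some $z''\in B'[x,y]_m$.
\end{enumerate}
\end{lemma}

\begin{proof}
The ``if'' parts are immediate.

(1) All the conditions are linear and defined over $\F_p$, so we may replace $B'$ by $\F_p$. The form
\[
y^QU-x^QV=y^Q(U+V)-(x+y)^QV
\]
is divisible by $x^{a_1}y^{a_2}(x+y)^{a_3}$. Its degree is $2Q+m<a_1+a_2+a_3$, so it vanishes.

(2) The polynomial
\[
y^Q(f^Qz'-g^Qz)=f^Q(x^Qz+y^Qz')-(fx+gy)^Qz
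\]
is divisible by $(fx+gy)^a$ and has degree at most $m<a$ in $x$. The leading coefficient $f^a$ is a nonzerodivisor, so $f^Qz'=g^Qz$. Either $f=1$ or $f,g$ are distinct variables, and the claim follows.
\end{proof}

\begin{proposition}\label{prop:module}
There are a finitely generated $\N$-graded $A$-algebra $S$, which is a domain with $S_0=A$, a finitely generated $\N$-graded $S$-module $N$, and an integer $D$, such that for every $\sigma$,
\[
\liminf_{q\to\infty}\ q^{-\dim S}\,\Delta_q\big((F_q^*N)_{<Dq}\big)>0.
\]
\end{proposition}

\begin{proof}
\emph{Step 1: the syzygies of $F_Q^*M_J$.} Number the relations of type (I) by $j=4,\dots,L$. To the $j$-th one, $f_je_\nu-g_je_{\nu'}$, attach two indices $i(j)$ and $i'(j)$. Put $b_{\nu,i(j)}=1$ and $b_{\nu',i'(j)}=-1$, let the other $b$'s with these indices be zero, and put $\beta_{i(j)}=\beta_{i'(j)}=0$. To each relation of type (II) attach one index $i$. Let $b_{\nu i}$ be its forms $b_\nu$, and let $\beta_i$ be their degree.

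Let $q=JQ$. The degree $\delta$ part of the kernel, over $B'$, of the presentation matrix of $F_Q^*M_J$ is identified with the module of tuples $z_i\in B'_{\delta-q\beta_i}$ such that
\begin{equation}\label{eq:syz}
(z_{i(j)},z_{i'(j)})\text{ is a multiple of the vector }(f_j^Q,g_j^Q),\qquad\sum_ib_{\nu i}^qz_i=0
\end{equation}
for all $j$ and $\nu$.

\emph{Step 2: the ring.} Put $\varphi_1=x$, $\varphi_2=y$, $\varphi_3=x+y$, and $\varphi_j=f_jx+g_jy$ for $j\geq4$. Define
\[
S=B[x,y][u_1,v_1,\dots,u_L,v_L]/(u_jv_j-\varphi_j:1\leq j\leq L).
\]
It is free over $B[x,y]$ on the monomials $\prod_ju_j^{\max(d_j,0)}v_j^{\max(-d_j,0)}$, for $\bd\in\Z^L$. Each $\varphi_j$ is a nonzerodivisor on $B[x,y]$ and on $B'[x,y]$. Hence each $u_j$ is a nonzerodivisor on $S$ and on $S'=S\otimes_BB'$. Inverting the $u_j$ shows that $S$ is a domain of dimension $2\kappa+3+L$.

Grade $S$ by triples $(\bd,n,\delta)\in\Z^L\times\Z\times\Z$. The variable $u_j$ has degree $(\mathbf e_j,0,0)$, where $\mathbf e_j$ is the $j$-th unit vector. The variables $x,y$ have degree $(0,1,0)$, the $\xi_i,\eta_i$ have degree $(0,0,1)$, and $\deg v_j=\deg\varphi_j-\deg u_j$. The graded pieces are finite free $A$-modules. The total degree $\sum_jd_j+2n+2\delta$ is positive on all these variables, and we use it as the $\N$-grading.

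\emph{Step 3: the module.} Consider the following conditions on unknowns $U_i,V_i$:
\begin{equation}\label{eq:system}
\begin{gathered}
u_1^q\mid U_i,\qquad u_2^q\mid V_i,\qquad u_3^q\mid U_i+V_i\qquad\text{for all }i,\\
u_j^q\mid U_{i(j)}+V_{i'(j)}\quad\text{for }j\geq4,\qquad\sum_ib_{\nu i}^qU_i=0\quad\text{for all }\nu.
\end{gathered}
\end{equation}
Introduce one more unknown for the quotient in each divisibility. Then \eqref{eq:system} is the linear system with matrix $\Psi^{[q]}$, for a single matrix $\Psi$ over $S$ that does not depend on $q$ or $J$. Over $S'$, the new unknowns are determined by the $U_i,V_i$. The system is homogeneous, if we say that a solution has degree $(\bd,n,\delta)$ when $U_i,V_i$ have degree $(\bd,n,\delta-q\beta_i)$. Put $N=\coker\Psi$. Its generators have total degrees $0$ or $2\beta_i$.

\emph{Step 4: comparison.} Let $q=JQ$. Choose integers $3Q/4<a_j\leq Q$ and $0\leq m\leq Q/4$, and put $d_j=q-a_j\geq0$. The part of $S'$ with first degree $\bd$ is $B'[x,y]u^{\bd}$. Since $u_j^qv_j^{a_j}=\varphi_j^{a_j}u_j^{d_j}$, the multiples of $u_j^q$ in this part are exactly the elements of $\varphi_j^{a_j}B'[x,y]u^{\bd}$.

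By Lemma \ref{lem:gadget}(1), the first line of \eqref{eq:system} in degree $(\bd,Q+m,\delta)$ says that
\[
(U_i,V_i)=(x^Qz_i,y^Qz_i)\,u^{\bd}\quad\text{with }z_i\in B'[x,y]_m.
\]
By Lemma \ref{lem:gadget}(2), the second line then says that the $z_i$ satisfy \eqref{eq:syz} over $B'[x,y]$. Separating the $m+1$ monomials in $x,y$, we see that the solutions form $m+1$ copies of the kernel in Step 1. Apply this to $B'=B/\sigma^{q/p}$ and $B'=B/\sigma^q$. Then \eqref{eq:kernel} gives
\begin{equation}\label{eq:compare}
\Delta_q\big((F_q^*N)_{(\bd,Q+m,\delta)}\big)=(m+1)\,\Delta_q\big((F_Q^*M_J)_\delta\big).
\end{equation}

\emph{Step 5: counting.} Given $\sigma$, fix $J$ and $a$ as in Lemma \ref{lem:machine}. The relations of $F_Q^*M_J$ have coefficients in the subring $B_Q=A[\xi_1^Q,\eta_1^Q,\dots,\xi_\kappa^Q,\eta_\kappa^Q]$. The degree $\kappa q$ part of their cokernel over $B_Q$ is the Frobenius pullback $F_Q^*$ of the $A$-module $(M_J)_{\kappa J}$. It therefore has a summand $A/\sigma^{aQ}$, and $aQ\leq q/p$. The ring $B$ is free over $B_Q$ on $Q^{2\kappa}$ monomials of degree less than $2\kappa Q$. By \eqref{eq:cyclic},
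\[
\sum_{\delta\leq3\kappa q}\Delta_q\big((F_Q^*M_J)_\delta\big)\geq Q^{2\kappa+1}.
\]
Now sum \eqref{eq:compare} over these $\delta$ and over all choices of $m$ and the $a_j$. The total degrees involved are less than $Dq$ for $D=L+6\kappa+5$, which does not depend on $\sigma$. We obtain
\[
\Delta_q\big((F_q^*N)_{<Dq}\big)\geq\lfloor Q/4\rfloor^L\cdot\frac{Q^2}{32}\cdot Q^{2\kappa+1}.
\]
Since $Q=q/J$ and $\dim S=L+2\kappa+3$, the proposition follows.
\end{proof}

\subsection{From a module to a ring}
We pass from a module to an ideal, and then to a maximal ideal. This follows the pattern of Brenner's reductions in \cite{Bre}; subrings of the form $k+I$ are used for the second step in \cite{Irr}. The additional task here is to control all elements $h$ at once.

\begin{proposition}\label{prop:ring}
There are a finitely generated $A$-algebra $\Gamma$, which is a domain, and an ideal $I$ with $\Gamma=A\oplus I$, such that $\ehk(\Gamma_\fm/h)>\ehk(\Gamma_\fm)$ for every maximal ideal $\fm\supseteq I$ and every $0\neq h\in\fm\Gamma_\fm$.
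\end{proposition}

\begin{proof}
Let $N=\coker\Psi$ be as above, with $\rho$ generators. Put $R=S[w,T_1,\dots,T_\rho]$ and $d=\dim R$. Give $w$ degree $1$, and give $T_i$ degree one more than the $i$-th generator of $N$. Let $I_0$ be the homogeneous ideal generated by the entries of $(T_1,\dots,T_\rho)\Psi$.

The ideal $I_0^{[q]}$ is generated by the entries of $(T_1^q,\dots,T_\rho^q)\Psi^{[q]}$. In the quotient of $S[w^q,T_1^q,\dots,T_\rho^q]$ by these entries, the part that is linear in the $T_i^q$ and free of $w$ is $F_q^*N$. The ring $R$ is free over this subring on $q^{\rho+1}$ monomials. Hence $R/I_0^{[q]}$ has $q^{\rho+1}$ copies of $F_q^*N$ as a graded $A$-direct summand, with degree shifts bounded by a fixed multiple of $q$. After enlarging $D$ independently of $\sigma$, Proposition \ref{prop:module} gives
\[
\liminf_{q\to\infty}\ q^{-d}\,\Delta_q\big((R/I_0^{[q]})_{<Dq}\big)>0\quad\text{for every }\sigma.
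\]

Let $C$ be the sum of the degrees of the variables generating $R$ over $A$, and put
\[
E=p(D+C),\qquad I=w^EI_0+R_{\geq E+D},\qquad\Gamma=A\oplus I\subseteq R.
\]
Since $R/I$ is finite over $A$, the ring $R$ is finite over $\Gamma$. So $\Gamma$ is finitely generated, by the Artin--Tate lemma. The two rings have the same fraction field because $I\neq0$.

The ideals $I^{[q]}$ and $w^{Eq}I_0^{[q]}$ agree in degrees below $(E+D)q$. The sequence
\[
0\to(R/I_0^{[q]})(-Eq)\to R/w^{Eq}I_0^{[q]}\to R/w^{Eq}R\to0
\]
splits over $A$ in each degree, as its last term is $A$-free. Therefore
\begin{equation}\label{eq:gap}
\liminf_{q\to\infty}\ q^{-d}\,\Delta_q(R/I^{[q]})>0\quad\text{for every }\sigma.
\end{equation}
Every monomial is the $q$-th power of a monomial times a monomial of degree less than $Cq$. Hence we also have
\begin{equation}\label{eq:window}
R_{\geq(E+D+C)q}\subseteq I^{[q]}\subseteq R_{\geq Eq}.
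\end{equation}

Now let $\fm=\sigma A\oplus I$. After clearing denominators we may assume $h\in\fm$, say $h=h_0+h_1$ with $h_0\in\sigma A$ and $h_1\in I$. Put
\[
W=R/\fm^{[q]}R=R/(\sigma^q,I^{[q]}).
\]
As $\Gamma/\fm=A/\sigma$, lengths of subquotients of $W$ are the same over $\Gamma$ and over $A$. We claim that
\begin{equation}\label{eq:claim}
\ell(W/h^{q/p}W)\geq\ell(W/\sigma^{q/p}W).
\end{equation}

Assume first that $\sigma^2\nmid h_0$. Make $W$ a module over $k[\tau]/(\tau^p)$ by letting $\tau$ act as $h^{q/p}=h_0^{q/p}+h_1^{q/p}$. Put $W'=W_{\geq Eq}$ and $W''=W/W'$. By \eqref{eq:window}, the quotients of the degree filtration of $W''$ are free over $A/\sigma^q$. On them $\tau$ acts as a unit times $\sigma^{q/p}$. So these quotients, and hence $W''$, are free over $k[\tau]/(\tau^p)$. Thus $W\cong W'\oplus W''$ over that ring. On the other hand, $h_1^{q/p}\in R_{\geq(D+C)q}$ kills $W'$, again by \eqref{eq:window}. It follows that
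\[
\dim_k W/h^{q/p}W=\dim_k W'/\sigma^{q/p}W'+\tfrac1p\dim_kW''.
\]
The right side does not depend on $h$, and $h=\sigma$ is allowed. So \eqref{eq:claim} is an equality in this case.

For arbitrary $h$, extend scalars to $k(\gamma)$ with $\gamma$ an indeterminate. The polynomial $\sigma$ remains irreducible, and the preceding argument applies to $h+\gamma\sigma$. The corank of $(h+\gamma\sigma)^{q/p}$ cannot drop when $\gamma$ is specialized to $0$. This proves \eqref{eq:claim}.

Filtering by powers of $h$ and using \eqref{eq:claim}, we get
\[
q\,\ell(W/hW)\geq p\,\ell(W/h^{q/p}W)\geq\ell(W)+\Delta_q(R/I^{[q]}).
\]
The $\Gamma_\fm$-module $R_\fm$ is torsion-free of rank one. By \eqref{eq:assoc} and Lemma \ref{lem:section},
\[
\ell(W)/q^d\to\ehk(\Gamma_\fm)\qquad\text{and}\qquad\ell(W/hW)/q^{d-1}\to\ehk(\Gamma_\fm/h).
\]
Dividing the inequality by $q^d$ and using \eqref{eq:gap} completes the proof.
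\end{proof}

\subsection{Proof of Theorem \ref{thm:counter}}

\begin{proof}
Embed $\Spec\Gamma$ in affine space using $s$ and finitely many elements of $I$, so that $V(I)$ is the $s$-axis. Let $Y$ be the projective closure. It contains the closure $\PP^1$ of the axis. By Proposition \ref{prop:ring}, the required inequality holds at every closed point of this line, except possibly $\infty$. We deal with that point by gluing it to $0$.

In the homogeneous coordinate ring of $Y$, let $\mathcal I$ be the ideal of the two points $0$ and $\infty$, and let $l$ be a linear form vanishing at neither. The coordinate ring is finite over its subring $k[l]+\mathcal I$, which is therefore finitely generated. Put $X=\Proj(k[l]+\mathcal I)$. The map $Y\to X$ is finite and birational. It sends $0$ and $\infty$ to a single point $o$ and is an isomorphism elsewhere. The whole construction commutes with algebraic extension of $k$, so $X$ is geometrically integral. Let $\mathcal C$ be the image of $\PP^1$.

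Only the point $o$ remains to be checked. The semilocal ring of $Y$ at $\{0,\infty\}$ is torsion-free of rank one over $\cO_{X,o}$, and its Jacobson radical is $\fm_{X,o}$. For $0\neq h\in\fm_{X,o}$, Lemma \ref{lem:section}, Proposition \ref{prop:ring} and \eqref{eq:assoc} therefore give
\begin{align*}
\ehk(\cO_{X,o}/h)&=\ehk(\cO_{Y,0}/h)+\ehk(\cO_{Y,\infty}/h)\\
&>\ehk(\cO_{Y,0})+\ehk(\cO_{Y,\infty})=\ehk(\cO_{X,o}).\qedhere
\end{align*}
\end{proof}

\begin{corollary}\label{cor:general}
Over every algebraically closed field $k$ of characteristic $p>0$, there is a projective variety $X\subseteq\PP^n_k$ such that the hyperplanes $H$ with $\ehk(X\cap H,x)>\ehk(X,x)$ for some $x$ are Zariski dense. In particular, the dense set in Theorem \ref{thm:exact} cannot always be chosen open.
\end{corollary}

\begin{proof}
Apply Theorem \ref{thm:counter} over $\overline{\F}_p$ and extend scalars to $k$. This does not change Hilbert--Kunz functions at $\overline{\F}_p$-points. The hyperplanes defined over $\overline{\F}_p$ that do not contain $X$ are Zariski dense.
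\end{proof}

\end{document}
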